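\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{The Optimal Cost of Component Based Quantum Machine Learning Explainability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum machine learning (QML) model is assembled from a feature map, ansatz blocks and a readout. White and Guha proposed to examine such components separately and to infer an explanation of the whole model from the results. They give no rule for this inference and no error guarantee, and we show that their fidelity scores do not determine even the signs of the model's SHAP values.

This paper supplies a rule and proves that its cost is optimal. Consider a model on $q$ qubits, with $D=2^q$ and $L\le q$ components after the feature map. Each component is probed in isolation and summarised in a classical report. Reports of $O(D^{2-1/L}\varepsilon^{-2}\log(1/\delta))$ bits, obtained from as many circuit runs, give each SHAP value of the whole model to error $\varepsilon$ with probability $1-\delta$. The method also handles ALE. We prove a lower bound of the same order on the total length of the reports, for every component based method. When only the feature map depends on the explained inputs, the optimal order at constant confidence is $D^{2-1/L}\varepsilon^{-2/L}$, for fixed $L$ and errors down to order $D^{-1/2}$.
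\end{abstract}

\section{Introduction}
Attribution methods such as SHAP and ALE tell the user of a model which inputs were responsible for a prediction. They normally evaluate the complete model. White and Guha \cite{wg} asked whether a QML model can instead be explained one component at a time. This would be useful when the components are built by different parties, or when a device can run each of them but not their composition. Their evidence is a case study on one dataset. It leaves open what must be recorded about each component, and how the records should be combined.

\subsection{Goal}
The goal of this paper is to answer both questions, with matching bounds. The results are as follows, and Theorem~\ref{thm:main} states them precisely.
\begin{itemize}
\item \textbf{Guaranteed Inference:} We give component reports, and a rule that turns them into the SHAP and ALE values of the whole model. Entangling feature maps and data re-uploading are allowed. The cost for SHAP does not depend on the number of features or parameters.
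\item \textbf{Less Than Tomography:} At constant accuracy a component needs $O(D^{2-1/L})$ runs, whereas learning it takes order $D^2$.
\item \textbf{Optimality:} For every fixed $L$, no component based method has shorter reports by more than a constant factor, or uses fewer runs by more than a factor $O(q)$. The optimal lengths for $L=1,2,3,\dots$ are $D,\ D^{3/2},\ D^{5/3},\dots$
\end{itemize}

\section{Background}
\subsection{Quantum Machine Learning Components}
A \emph{setting} $z$ lists the values of the features and parameters under study. A \emph{model} consists of a feature map $\psi(z)\in\mathbb C^D$ of unit norm, unitary blocks $U_1(z),\dots,U_{L-1}(z)$, and a Hermitian unitary readout $O(z)$. Its output is
\begin{equation}\label{eq:model}
f(z)=\psi^\dagger U_1^\dagger\cdots U_{L-1}^\dagger\,O\,U_{L-1}\cdots U_1\psi\in[-1,1].
\end{equation}
The model is \emph{static} if only $\psi$ depends on $z$.

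A variational quantum classifier (VQC) with $L$ blocks and a Pauli measurement has this form, with the last block absorbed into $O$. It is static when features are explained for a trained ansatz without re-uploading. The decision function of a quantum support vector classifier is, up to scale and bias, $\psi^\dagger H\psi$ with $H$ Hermitian and $\|H\|\le1$. It takes the form \eqref{eq:model} when $H$ is dilated to a Hermitian unitary on one more qubit.

\subsection{Explainability Techniques}
A \emph{linear explanation of norm $\Gamma\ge1$} is a family of numbers
\begin{equation}\label{eq:linear}
\phi_i=\E[w_i\,f(z)],\qquad \E w_i^2\le\Gamma^2,
\end{equation}
where the joint law of the setting $z$ and the real weights $w_i$ is known and does not depend on the model.

\subsubsection{SHAP}
A SHAP task \cite{shap} consists of a setting $z^*$ with $n$ coordinates and a background distribution. Let $v(S)=\E f(z^*_S,z'_{S^c})$, with $z'$ drawn from the background. Owen's formula \cite{owen} for the Shapley value is
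\[
\phi_i=\int_0^1\E_p[v(S\cup\{i\})-v(S\setminus\{i\})]\,dp
=\int_0^1\frac{\E_p[v(S)(1_{i\in S}-p)]}{p(1-p)}\,dp,
\]
where $S$ contains each coordinate independently with probability $p$. Draw $p$ with density $1/(\pi\sqrt{p(1-p)})$, and put $z=(z^*_S,z'_{S^c})$ and $w_i=\pi(1_{i\in S}-p)/\sqrt{p(1-p)}$. This gives \eqref{eq:linear} with $\Gamma=\pi$. It is a continuous form of the sampling rule of Li and Yu \cite{liyu}.

\subsubsection{ALE}
The local effect of a feature in a bin is the average, over data points in the bin, of the difference of $f$ between the two bin edges. Each centred ALE value \cite{ale} combines these effects with coefficients in $[-1,1]$. Sampling a bin, a point in it and an edge uniformly gives \eqref{eq:linear}, with $\Gamma$ equal to twice the number of bins.

\subsection{Component Based Schemes}
A \emph{scheme} has one analyst for each of the $L+1$ components, and an assembler. They all know the task and share a random seed. The analysts cannot communicate and share no entanglement. Each sees only its own component and sends one classical report to the assembler, who outputs estimates $\hat\phi_i$. The scheme is \emph{$(\varepsilon,\delta)$-accurate} if $\Pr(|\hat\phi_i-\phi_i|>\varepsilon)\le\delta$ for every model and every $i$. Replacing $\delta$ by $\delta/n$ makes $n$ values accurate simultaneously. There are two costs, both taken in the worst case.
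\begin{itemize}
\item \textbf{Report Length:} The number of bits sent. Our lower bounds on it hold even if each analyst knows its component exactly, at every setting.
\item \textbf{Calls:} A call applies the controlled component, or its inverse, at a classically chosen setting. For the feature map it applies a circuit preparing $\psi(z)$. Our lower bounds allow adaptive calls and quantum memory.
\end{itemize}

\subsection{Other Techniques}
Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb R^d$, $d\ge3$. Densities and $L^p$ norms on a sphere refer to $\sigma$. Let $P_\ell$ project onto the spherical harmonics of degree $\ell$. These spaces are inequivalent irreducible representations of $SO(d)$. Their dimensions $\nu_\ell$ increase with $\ell$ and satisfy
\begin{equation}\label{eq:dim}
\nu_\ell\ge(d/\ell)^\ell\quad(\ell\ge1),\qquad \sum_{\ell\ge0}\nu_\ell\rho^\ell=\frac{1-\rho^2}{(1-\rho)^{d}}.
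\end{equation}
For $0\le\theta<1$, the Poisson operator $\Pi_\theta=\sum_\ell\theta^\ell P_\ell$ has a symmetric Markov kernel. We use two published inequalities.
\begin{itemize}
\item \textbf{Hypercontractivity} (Beckner \cite{beckner}): $\|\Pi_{\sqrt\rho}\,g\|_2\le\|g\|_{1+\rho}$ for $0\le\rho\le1$.
\item \textbf{Brascamp--Lieb Inequality} (Barthe et al.\ \cite[Sec.~3.2.1]{bclm}): if $A$ is Haar distributed on $SO(d)$, $(e_i)$ is an orthonormal basis and $g_i\ge0$, then $\E\prod_i g_i(Ae_i)^{1/2}\le\prod_i(\int g_i\,d\sigma)^{1/2}$.
\end{itemize}
Logarithms and mutual information are in natural units.

\section{Previous Approaches}
\subsection{`Component Based Quantum Machine Learning Explainability'}
White and Guha \cite{wg} apply SHAP and ALE to pseudo models whose output is a state fidelity. They also study the kernel spectrum and a surrogate of the decision function. The modular programme is theirs. They prove no relation between the component scores and the attributions of the whole model.

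\subsection{`Explaining Quantum Circuits with Shapley Values'}
Heese et al.\ \cite{heese} treat gates as players, and Steinm\"uller et al.\ \cite{stein} treat features as players. Both evaluate assembled circuits. Gil-Fuster et al.\ \cite{gil} pass relevance between the stages of a classical copy of the model. Fast Shapley algorithms exist for product kernels \cite{quadra}, which include the kernel of the Z feature map. These works do not determine the cost of analysing general components in isolation.

\subsection{`Exponential Quantum Communication Advantage in Distributed Inference and Learning'}
Gilboa et al.\ \cite{gilboa} divide the layers of a model like \eqref{eq:model} between two interacting parties. They show that classical inference needs $\Omega(\max(\sqrt D,L))$ bits. This builds on Raz's vector-in-subspace problem \cite{raz,gkkrw,kr,wang}, in which one party has a state and the other a measurement. In that problem about $\sqrt D/\varepsilon$ bits describe the state \cite{gs}. Order $D/\varepsilon^2$ is known for describing one quadratic form or observable to relative error \cite{andoni,sankar}, so we do not regard the exponent for $L=1$ as new. We know of no earlier lower bound above linear in $D$ for reports on a layered model at constant accuracy.

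\subsection{`Quantum Circuit Cutting for Classical Shadows'}
Chen et al.\ \cite{chen} recombine classical shadows of separately measured circuit fragments. Harada et al.\ \cite{harada} obtain an overhead polynomial in the number of cuts for trees, by adapting the measurements on one fragment to what was learned about others. A scheme in our sense cannot do this. It can learn each component completely, which takes $\Theta(D^2/\varepsilon)$ calls for error $\varepsilon$ in diamond norm \cite{hkot}.

\medskip
Exponents of the shape $1-1/L$ also arise from subsampling in Forrelation \cite{aa,bggs} and in subgraph counting \cite{kkp}. Our estimator uses the same principle, with randomised measurements in the style of \cite{hkp}. Our lower bound follows \cite{gkkrw,kr,kkp} in expanding the conditional law of the inputs in harmonics. Its main new step, Lemma~\ref{lem:chain}, controls that expansion along a chain of compressed rotations.

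\section{Implementation}
The scheme replaces each fidelity score by a table of interference counts, which keeps the phases needed to compose components.

\subsection{Interference Probes}
\begin{lemma}\label{lem:probe}
Suppose that a unit vector $a\in\mathbb C^D$ has a controlled preparation. With $D$ uses of it, an analyst can write a $5D$-bit report from which the assembler computes $\hat a$ with
\[
\E\hat a=a,\qquad \E\hat a\hat a^\dagger\preceq aa^\dagger+(6/D)I .
\]
\end{lemma}
\begin{proof}
Use the seed to choose a uniformly random Clifford circuit $R$. The Clifford group is a unitary 2-design \cite{dankert}. Hence, for a basis vector $e$, the vector $\chi=R^\dagger e$ satisfies
\begin{equation}\label{eq:design}
\E\chi\chi^\dagger=\frac ID,\qquad \E|\chi^\dagger v|^2\chi\chi^\dagger=\frac{\|v\|^2I+vv^\dagger}{D(D+1)}\quad\text{for all }v.
\end{equation}
Prepare $(|0\rangle|+\rangle^{\otimes q}+|1\rangle Ra)/\sqrt2$. Measure the control in the $X$ or $Y$ basis, chosen at random, and the register in the computational basis. The outcome $(\omega,y)$, with $\omega\in\{\pm1,\pm i\}$, has probability $|D^{-1/2}+\bar\omega(Ra)_y|^2/8$. Thus
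\[
\sum_\omega\omega\Pr(\omega,y)=\frac{(Ra)_y}{2\sqrt D},\qquad \Pr(y)=\frac{1/D+|(Ra)_y|^2}{2}.
\]
So $\xi=2\sqrt D\,\omega R^\dagger e_y$ has mean $a$ for every $R$. By \eqref{eq:design},
\[
\E\xi\xi^\dagger=2I+\frac{2D}{D+1}(I+aa^\dagger)\preceq6I .
\]
Let $\hat a$ be the average of $\xi$ over $D$ runs with the same $R$. Its covariance is at most $6I/D$. It depends only on $R$ and the table of counts, and there are $\binom{5D-1}{D}\le2^{5D}$ tables.
\end{proof}
We call this procedure a \emph{probe} of $a$.

\subsection{Combining the Components}
Fix $z$. Write \eqref{eq:model} as $f=\psi^\dagger W_{2L-1}\cdots W_1W_0\psi$, where $W_0=I$ and every other $W_i$ is a block, the inverse of a block, or the readout. For $0\le j<L$ and $1\le r\le k$, use the seed to draw independent vectors $\chi_{jr}$ as in \eqref{eq:design}. The analysts who own the factors probe
\[
a_{jr}=W_{2j+1}\chi_{jr},\qquad b_{jr}=W_{2j}^\dagger\chi_{jr}.
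\]
The vectors $b_{0r}$ are known exactly. The feature map analyst probes $\psi$ twice, giving $\hat\psi$ and $\hat\psi'$. All probes use independent randomness, and no analyst makes more than $2k$ of them. The assembler computes
\begin{equation}\label{eq:est}
X_j=\frac Dk\sum_{r=1}^k\hat a_{jr}\hat b_{jr}^\dagger,\qquad
\hat f=\operatorname{Re}\big(\hat\psi'^\dagger X_{L-1}\cdots X_0\hat\psi\big).
\end{equation}
Evaluating from right to left avoids forming any $D\times D$ matrix.

\begin{lemma}\label{lem:var}
The estimate $\hat f$ is unbiased and has variance at most $49(1+50D/k)^L/D$. In particular, if $\Lambda\ge2^L$ and $k=\lceil100D\Lambda^{-1/L}\rceil$, the variance is at most $49\Lambda/D$.
\end{lemma}
\begin{proof}
By \eqref{eq:design}, $\E X_j=W_{2j+1}W_{2j}=:G_j$. The factors in \eqref{eq:est} are independent, so $\E\hat f=f$. For a fixed $v$ and one summand of $X_j$, Lemma~\ref{lem:probe} and \eqref{eq:design} give
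\[
\E|\hat b^\dagger v|^2\hat a\hat a^\dagger
\preceq\E\Big(|b^\dagger v|^2+\frac{6\|v\|^2}{D}\Big)\Big(aa^\dagger+\frac6DI\Big)
\preceq\frac{2+6+6+36}{D^2}\|v\|^2I .
\]
Hence $\E X_jvv^\dagger X_j^\dagger\preceq G_jvv^\dagger G_j^\dagger+(50/k)\|v\|^2I$.

Suppose that the random vector entering $X_j$ has second moment at most $vv^\dagger+sI$, with $\|v\|=1$. The vector leaving it then has second moment at most $G_jvv^\dagger G_j^\dagger+s'I$, where
\[
1+Ds'=(1+Ds)(1+50D/k).
\]
Initially $v=\psi$ and $1+Ds=7$. After $L$ steps, $1+Ds=7(1+50D/k)^L$ and $\psi^\dagger v=f$. Therefore
\[
\E\hat f^2\le\operatorname{tr}\big[(\psi\psi^\dagger+6I/D)(vv^\dagger+sI)\big]=f^2+7s+6/D\le f^2+7(1+Ds)/D .
\]
For the last claim, $1+50D/k\le1+\Lambda^{1/L}/2\le\Lambda^{1/L}$.
\end{proof}

\subsection{SHAP and ALE Adaptation}
In each \emph{round}, the seed supplies a fresh sample $(z,(w_i))$ from \eqref{eq:linear}. The analysts probe their components at $z$, and the assembler records $w_i\hat f(z)$ for every $i$. It outputs a mean, or a median of means, of these records. For a static model, the blocks and the readout are probed in the first round only, and the $X_j$ are reused.

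\section{Evaluation}
The evaluation is mathematical, and no experiments are reported. Define
\[
B=D^{2-1/L}\,\varepsilon^{-2}\log(1/\delta),\qquad B_{\rm st}=D^{2-1/L}\,\varepsilon^{-2/L}.
\]
\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for $1\le L\le q$, $0<\varepsilon\le1$ and $0<\delta\le1/4$.
\begin{enumerate}
\item[(a)] Every SHAP task has an $(\varepsilon,\delta)$-accurate scheme in which each analyst makes at most $CB$ calls and reports at most $CB$ bits.
\item[(b)] Let $q\ge C$ and $\varepsilon\le c$. There is a SHAP task with at most two features for which every $(\varepsilon,\delta)$-accurate scheme reports at least $cB$ bits in total and makes at least $cB/q$ calls in total.
\item[(c)] For static models, with $\delta=1/4$ and $C2^{L/2}D^{-1/2}\le\varepsilon\le c$, both statements hold with $B_{\rm st}$ in place of $B$.
\end{enumerate}
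The upper bounds hold for every linear explanation of norm $\Gamma$, including ALE, with $\varepsilon/\Gamma$ in place of $\varepsilon$ in the costs and in the range of (c).
\end{theorem}

\subsection{Fidelity Scores}
We first show that the scores of \cite{wg} cannot replace the probes, even for the ansatz used there.
\begin{proposition}\label{prop:fid}
Consider a VQC whose ansatz ends with a layer of $R_y$ rotations, as Real Amplitudes does, and which measures a nonempty product of $Z$ operators. For every parameter vector there is another with the same feature map fidelities and the same ansatz fidelities under every additive perturbation, but with all SHAP and ALE values of the features negated.
\end{proposition}
\begin{proof}
Add $\pi$ to the last angle on one measured qubit. This multiplies the ansatz, and every perturbed version of it, on the left by $R_y(\pi)=-iY$. Fidelities between output states are unchanged, and so is the feature map. Since $Y$ anticommutes with the observable, $f$ becomes $-f$. Now use \eqref{eq:linear}.
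\end{proof}

\subsection{Accuracy of the Scheme}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For (a), take $\Lambda=D\ge2^L$ in Lemma~\ref{lem:var}. Then $w_i\hat f(z)$ has mean $\phi_i$ and second moment at most $50\Gamma^2$. By Chebyshev's inequality, a mean over $\lceil200\Gamma^2/\varepsilon^2\rceil$ rounds is within $\varepsilon$ of $\phi_i$ with probability at least $3/4$. The median of $O(\log(1/\delta))$ such means fails with probability at most $\delta$. Each round costs an analyst $O(kD)=O(D^{2-1/L})$ calls and bits.

For (c), take $\Lambda=\varepsilon^2D/(784\Gamma^2)$, which is at least $2^L$ in the stated range. At every setting, $\hat f$ has root mean square error at most $\varepsilon/(4\Gamma)$. Average over $N=\lceil16\Gamma^2/\varepsilon^2\rceil\le k$ rounds. The triangle inequality in $L^2$ does not need the errors of different rounds to be independent. It bounds the root mean square error of the average by
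\[
\Gamma/\sqrt N+\Gamma\cdot\varepsilon/(4\Gamma)\le\varepsilon/2 .
\]
So the failure probability is at most $1/4$. Every analyst makes at most $2k$ probes, at cost $O(D^2\Lambda^{-1/L})$.
\end{proof}

\subsection{What a Report Reveals About a Component}
A kernel $K$ on the sphere acts by $(Kg)(x)=\int K(x,y)g(y)\,d\sigma(y)$. Call it \emph{$t$-bounded} if $0\le K\le e^t$ and its row and column integrals are at most 1. The first lemma shows that a rotation with a short report is nearly described by such a kernel.

\begin{lemma}\label{lem:trunc}
Let $A$ be Haar distributed on $SO(d)$, and let $M$ be a report with $I(A;M)=s<\infty$. Let $x\sim\sigma$ be independent of $(A,M)$. Given $M$, the pair $(x,Ax)$ has a density $K$ whose row and column integrals equal 1, and
\[
\Pr\big(K(x,Ax)>e^t\big)\le(2s/d+1)/t .
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the law of $A$ given $M$, and let $g_i$ be the density of $Ae_i$ under $\mu$. The variational formula for relative entropy and the Brascamp--Lieb inequality give
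\[
\mathrm{KL}(\mu\,\|\,\mathrm{Haar})\ge\tfrac12\sum_i\E_\mu\log g_i(Ae_i)-\log\E_{\rm Haar}\prod_ig_i(Ae_i)^{1/2}\ge\tfrac12\sum_i\int g_i\log g_i\,d\sigma .
\]
Averaging over the basis and over $M$ gives $\E\log K(x,Ax)\le2s/d$. Since $K\log K\ge-1$, the positive part of $\log K(x,Ax)$ has mean at most $2s/d+1$. Apply Markov's inequality. Both $x$ and $Ax$ are uniform given $M$, which gives the row and column integrals.
\end{proof}

If $0\le g\le e^t$ and $\int g\,d\sigma\le1$, hypercontractivity gives, for $0\le\rho\le1$,
\begin{equation}\label{eq:hyp}
\sum_\ell\rho^\ell\|P_\ell g\|_2^2\le\|g\|_{1+\rho}^2\le e^{2t\rho}.
\end{equation}
Apply this to the rows and the columns of a $t$-bounded kernel and integrate. In terms of Hilbert--Schmidt norms,
\begin{equation}\label{eq:kernel}
\sum_\ell\rho^\ell\|KP_\ell\|_\HS^2\le e^{2t\rho},\qquad \sum_\ell\rho^\ell\|P_\ell K\|_\HS^2\le e^{2t\rho}.
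\end{equation}
We also need a bound on single coefficients. If $p_\ell\ge0$ and $\sum_\ell\rho^\ell p_\ell\le3e^{\tau\rho}$ on $[0,1]$, then the choice $\rho=\min(1,\ell/\tau)$ gives
\begin{equation}\label{eq:coef}
p_\ell\le\big(9\max(\ell,\tau)/\ell\big)^\ell\qquad(\ell\ge1).
\end{equation}

\subsection{A Chain of Ansatz Blocks}
The next lemma shows that each further compressed block shrinks the relevant scale by a factor $18t/d$. The difficulty is that a $t$-bounded kernel can mix harmonics of different degrees.

\begin{lemma}\label{lem:chain}
Let $h=\lfloor10^{-5}d\rfloor$ and $1\le t\le h/2$. Let $K_1,K_2,\dots$ be fixed $t$-bounded kernels. Let $V_1,V_2,\dots$ be independent Haar rotations, and write $(\mathcal V_jg)(y)=g(V_jy)$. Put
\[
T_j=K_1\mathcal V_1\cdots K_j\mathcal V_j,\qquad \tau_j=2t(18t/d)^{j-1}.
\]
Then $\E T_j^*T_j=\sum_\ell\lambda_j(\ell)P_\ell$, where $\lambda_j(0)\le1$ and
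\begin{equation}\label{eq:lambda}
\lambda_j(\ell)\le\big(9\max(\ell,\tau_j)/d\big)^\ell\quad(1\le\ell\le h),\qquad
\lambda_j(\ell)\le(9h/d)^h\quad(\ell>h).
\end{equation}
\end{lemma}
\begin{proof}
Since $V_j$ is Haar distributed, $\E T_j^*T_j$ commutes with rotations. Schur's lemma gives the stated form, with $\nu_\ell\lambda_j(\ell)=\E\|T_jP_\ell\|_\HS^2$. Also $0\le T_j1\le1$, so $\lambda_j(0)\le1$. We prove by induction that
\begin{equation}\label{eq:ind}
\sum_\ell\rho^\ell\nu_\ell\lambda_j(\ell)\le3e^{\tau_j\rho}\qquad(0\le\rho\le1).
\end{equation}
This implies \eqref{eq:lambda}. For $\ell\le h$, use \eqref{eq:coef} and \eqref{eq:dim}. For $\ell>h$, use $\tau_j\le h$ to get $\lambda_j(\ell)\le3e^h/\nu_h$.

The case $j=1$ is \eqref{eq:kernel}. Assume \eqref{eq:ind} for $j$, and write $K=K_{j+1}$ and $H(a,\ell)=\|P_aKP_\ell\|_\HS^2$. The left side of \eqref{eq:ind} for $j+1$ equals
\[
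\sum_{a,\ell\ge0}\lambda_j(a)\,\rho^\ell H(a,\ell).
\]
We split this sum according to $a$.
\begin{itemize}
\item If $a\le\tau_j$, then $\lambda_j(a)\le\alpha^a$ with $\alpha=9\tau_j/d\le1$. We have $\alpha^a\rho^\ell\le(\alpha\rho)^a+(\alpha\rho)^\ell$. By the two inequalities in \eqref{eq:kernel}, these terms total at most $2e^{2t\alpha\rho}=2e^{\tau_{j+1}\rho}$.
\item If $\tau_j<a\le h$, then $\lambda_j(a)\le(9a/d)^a$. Also $\sum_\ell H(a,\ell)\le(9h/a)^a$, by \eqref{eq:kernel} and \eqref{eq:coef}. These terms total at most $\sum_{a\ge1}(81h/d)^a\le1/2$.
\item The terms with $a>h$ total at most $(9h/d)^h\|K\|_\HS^2\le(9eh/d)^h\le1/2$.
\end{itemize}
The sum is therefore at most $2e^{\tau_{j+1}\rho}+1\le3e^{\tau_{j+1}\rho}$.
\end{proof}

\subsection{A Model That Short Reports Cannot Predict}
Let $d$ be even, and assume
\begin{equation}\label{eq:param}
0<\theta\le10^{-9},\qquad \theta^2d\ge10^{14},\qquad L\le\sqrt d .
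\end{equation}
Put $m=\lfloor L/2\rfloor$, $c_0=10^{-7}$ and
\[
t=c_0\,d\,(\theta^2d)^{-1/L}.
\]
Then $t\ge20L$. Indeed, $t=c_0/\theta^2$ for $L=1$, and $t\ge c_0\sqrt d/\theta$ for $L\ge2$.

A uniform unit vector of $\mathbb R^d$ can be written as $u=(y\cos\beta,\ y'\sin\beta)$. Here $y,y'$ are uniform unit vectors of $\mathbb R^{d/2}$, $\beta\in[0,\pi/2]$, and the three are independent. An \emph{instance} is drawn as follows.
\begin{enumerate}
\item Draw independent Haar matrices $A_0\in SO(d/2)$ and $A_1,V_1,\dots,A_m,V_m\in SO(d)$, and a fair bit $b$.
\item Draw $y,y',\beta$ as above. If $b=1$, redraw $y'$ from the Poisson density $\Pi_\theta(A_0y,\cdot)$. Form $u$.
\item The input state is $x=(V_mA_m\cdots V_1A_1)^{-1}u$. The blocks are the first $L-1$ terms of $A_1,V_1,\dots,A_m,V_m$.
\item Let $O_0(u_1,u_2)=(A_0^{\mathsf T}u_2,A_0u_1)$. The readout is $O_0$ if $L$ is odd, and $V_m^{\mathsf T}O_0V_m$ if $L$ is even.
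\end{enumerate}
The output is $f=u^{\mathsf T}O_0u=\zeta\sin2\beta$, where $\zeta=\langle y',A_0y\rangle$. As functions of $y'$, both $\zeta$ and $\zeta^2-2/d$ are spherical harmonics, of degrees 1 and 2. So, given $b$, the variable $\zeta$ has mean $b\theta$ and variance at most $2/d$. Also $\E\cos^22\beta=2/(d+2)$. By Chebyshev's inequality, with probability at least $0.99$,
\begin{equation}\label{eq:gap}
f\ge\theta/2\ \text{ if }b=1,\qquad f\le\theta/4\ \text{ if }b=0 .
\end{equation}
On this event, any estimate of $f$ with error below $\theta/8$ determines $b$.

Call $A_1,\dots,A_m$ \emph{hidden}, and also $A_0$ when $L$ is odd. Call the other matrices \emph{revealed}. Each hidden matrix determines one component, and all remaining components are functions of $x$ and the revealed matrices.

\begin{lemma}\label{lem:single}
For each hidden $A_j$, let a report $M_j$ be produced from $A_j$ and independent private randomness. Put $s=\sum_jI(A_j;M_j)$. An observer who sees the reports, the revealed matrices and $x$ guesses $b$ correctly with probability at most $0.55+2s/(dt)$.
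\end{lemma}
\begin{proof}
\emph{Step 1: truncation.} Condition on the reports and the revealed matrices. These are independent of $b$, and the hidden matrices stay independent. If $b=0$, then $x$ is uniform. Suppose $b=1$, and let $K_j$ be the kernel of Lemma~\ref{lem:trunc} for $(A_j,M_j)$. The pair $(y,y')$ has density
\[
F=K_0\Pi_\theta\quad(L\text{ odd}),\qquad F(y,y')=\Pi_\theta(A_0y,y')\quad(L\text{ even}).
\]
The vector $u$ has density $g_0(u)=F(y,y')$, and $x$ has density $g=K_1\mathcal V_1\cdots K_m\mathcal V_mg_0$. The best success probability is $\frac12+\frac12\E\int(g-1)_+\,d\sigma$.

Replace each $K_j$ by the $t$-bounded kernel $K_j1_{K_j\le e^t}$. This decreases $g$ pointwise. The expected mass lost is at most the sum over $j$ of the probability that $K_j$ exceeds $e^t$ at the input and output of $A_j$. For $j\ge1$, that output is uniform and independent of $(A_j,M_j)$, because $V_j$ is Haar distributed. The same is then true of the input. For $j=0$, the input $y$ has this property by construction. By Lemma~\ref{lem:trunc}, in dimension $d$ or $d/2$, the expected loss is at most
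\[
(4s/d+L)/t\le4s/(dt)+1/20 .
\]
From now on $K_j,F,g_0,g$ denote the truncated objects. It remains to show that $\E\int(g-1)_+\,d\sigma\le1/20$.

\emph{Step 2: the case $L=1$.} Here $g=g_0$ and $\theta^2t=c_0$. For each $y$, the function $F(y,\cdot)$ has mean at most 1. By \eqref{eq:hyp} with $\rho=1/t$, its variance is
\[
\sum_{a\ge1}\theta^{2a}\|P_aK_0(y,\cdot)\|_2^2\le c_0e^2<1/400 .
\]
This proves the claim. Assume now that $L\ge2$.

\emph{Step 3: the readout.} Let $H_F(a,a')=\|P_aFP_{a'}\|_\HS^2$, on the sphere of $\mathbb R^{d/2}$. Put $\kappa=2\theta^2t$ for odd $L$, and $\kappa=\theta^2d$ for even $L$. Then
\begin{equation}\label{eq:readout}
\sum_{a,a'}\rho^{\min(a,a')}H_F(a,a')\le2e^{\kappa\rho}\qquad(0\le\rho\le1).
\end{equation}
For odd $L$ this follows from \eqref{eq:kernel}, since $H_F(a,a')=\theta^{2a'}\|P_aK_0P_{a'}\|_\HS^2$ and $\rho^{\min(a,a')}\theta^{2a'}\le(\theta^2\rho)^a+(\theta^2\rho)^{a'}$. For even $L$, only terms with $a=a'$ occur. By \eqref{eq:dim}, their sum is at most $(1-\theta^2\rho)^{-d/2}\le e^{\kappa\rho}$.

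Let $p$ be a spherical harmonic of degree $\ell$ and norm 1 in dimension $d$. Then $\langle g_0,p\rangle=\langle F,\bar p\rangle$, where $\bar p(y,y')=\E_\beta\,p(y\cos\beta,y'\sin\beta)$. This $\bar p$ is a polynomial of total degree at most $\ell$ and norm at most 1. Hence
\[
\|P_\ell g_0\|_2^2\le\sum_{a+a'\le\ell}H_F(a,a')\le2\rho^{-\ell/2}e^{\kappa\rho}.
\]
Take $\rho=\min(1,\ell/\kappa)$ here, and $\rho=1$ in \eqref{eq:readout}. This gives
\begin{equation}\label{eq:g0}
\|P_\ell g_0\|_2^2\le6^\ell\max(1,\kappa/\ell)^{\ell/2}\quad(\ell\ge1),\qquad\|g_0\|_2^2\le2e^\kappa .
\end{equation}

\emph{Step 4: the blocks.} Let $h$, $T_m$ and $\tau_m$ be as in Lemma~\ref{lem:chain}. By \eqref{eq:param} and $L\ge2$, we have $2t\le h$ and $1\le\kappa\le h$. For both parities of $L$,
\[
\tau_m^2\kappa\le d^2\cdot\theta^2d\,(18t/d)^L=d^2(18c_0)^L\le h^2 .
\]
This is the inequality that fixes the exponent $1/L$. For $1\le\ell\le h$ it gives
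\[
\max(\ell,\tau_m)\max(1,\kappa/\ell)^{1/2}\le\max\big(\ell,\sqrt{\kappa\ell},\tau_m\sqrt\kappa\big)\le h .
\]
Put $g_1=g_0-P_0g_0$. Neither $g_1$ nor the kernels depend on the $V_j$. Averaging over the $V_j$, Lemma~\ref{lem:chain} and \eqref{eq:g0} give
\[
\E\|T_mg_1\|_2^2=\sum_{\ell\ge1}\lambda_m(\ell)\|P_\ell g_0\|_2^2
\le\sum_{\ell=1}^h\Big(\frac{54h}{d}\Big)^\ell+2\Big(\frac{9eh}{d}\Big)^h<\frac1{400}.
\]
Finally, $P_0g_0$ is a constant in $[0,1]$, so $T_mP_0g_0\le1$ pointwise. Thus $(g-1)_+\le|T_mg_1|$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Optimality for SHAP}
For a random model, define the \emph{information cost} $s$ of a scheme as the sum, over the analysts of the hidden components, of $I(\text{component};\text{report}\mid\text{seed})$. It is at most the total number of bits reported.

It is also at most $2(q+1)$ times the total number of calls, by a standard argument \cite{cdnt}. Consider the quantum mutual information between the classical description of a component and its analyst's memory. A call acts on $q+1$ qubits and leaves the joint state of the description and the rest of the memory unchanged. Adjoining $q+1$ qubits to the rest adds at most $2(q+1)$ to the mutual information, and the analyst's other operations cannot increase it. So it is enough to bound $s$ from below.

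Set $d=D/4$, and view $\mathbb C^D$ as a direct sum of four copies of $\mathbb C^d$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(c)]
Take $\theta=5\varepsilon$, so that \eqref{eq:param} holds for suitable $c$ and $C$. Draw an instance, with readout $O$ and output $f$. Let its blocks act on all four summands, and use the readout $O\oplus(-O)\oplus O\oplus(-O)$. There is one binary feature. The state $\psi(1)$ is $x$ in the first summand, and $\psi(0)$ is $x$ in the second.

This model is static. The SHAP value of the setting 1 against the background 0 is $2f$. The observer of Lemma~\ref{lem:single} can simulate the other analysts and the assembler. It thus obtains $f$ to error $\theta/10$ with probability at least $3/4$. By \eqref{eq:gap}, it finds $b$ with probability at least $0.74$. Apply Lemma~\ref{lem:single} for each seed and average. This gives $s\ge0.09\,dt=\Omega(B_{\rm st})$.
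\end{proof}

For (b) we combine many instances. The proof uses a reconstruction argument in the style of Dinur and Nissim \cite{dn}, and a random choice between two copies as in \cite{sz}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By taking the median of a constant number of repetitions, we may assume $\delta\le10^{-4}$. Put $\theta=10^{-9}$, so that \eqref{eq:param} holds for large $q$. Let $n_1$ be the largest integer with $\frac12(3/32)^{n_1}>200\delta$, and let $n_2=\lfloor(\theta/(10^4\varepsilon))^2\rfloor$. Both are positive for $\varepsilon\le c$, and
\[
N:=100n_1n_2=\Omega(\varepsilon^{-2}\log(1/\delta)).
\]

\emph{Step 1: the task.} The settings are the pairs in $\{0,1\}\times\{0,\dots,N\}$. The explained setting is $(1,0)$, and the background is uniform on $(0,1),\dots,(0,N)$.

For each $r\ge1$, draw two independent instances and a fair bit $e_r$ that selects one of them. Let $x_r,b_r,f_r$ belong to the selected instance. At the setting $(1,r)$, give each of the two instances two summands. Its blocks act on both, and its readout acts with sign $+$ on one and $-$ on the other. For a sign vector $\eta\in\{\pm1\}^N$, the feature map places $x_r$ in the summand of the selected instance with sign $\eta_r$. At all other settings use a fixed circuit with output 0. Then
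\[
\phi_1=\frac1{2N}\sum_{r=1}^N\eta_rf_r .
\]

\emph{Step 2: reconstruction.} Give an observer the seed, the reports on the hidden components, all revealed matrices, and all $e_r$ and $x_r$. Only the feature map depends on $\eta$. So the observer can simulate the output $Y(\eta)$ of the scheme for every $\eta$, using the same hidden reports.

Call $v\in[-1,1]^N$ \emph{consistent} if $|2NY(\eta)-\langle\eta,v\rangle|\le2\varepsilon N$ for all but a $100\delta$ fraction of the $\eta$. By Markov's inequality, $(f_r)$ is consistent with probability at least $0.99$. The observer picks a consistent $v$ if there is one. When both vectors are consistent, their difference $\Delta$ satisfies
\begin{equation}\label{eq:cons}
\Pr_\eta\big(|\langle\eta,\Delta\rangle|>4\varepsilon N\big)\le200\delta .
\end{equation}
Suppose that at least $N/100$ coordinates have $|\Delta_r|\ge\theta/8$. Form $n_1$ disjoint groups of $n_2$ such coordinates. The fourth moment of a sum with random signs is at most three times its squared variance. By the Paley--Zygmund inequality and symmetry, each group contributes at least $\theta\sqrt{n_2}/16$ to $\langle\eta,\Delta\rangle$ with probability at least $3/32$. The remaining coordinates contribute a nonnegative amount with probability at least $1/2$. These events are independent, and $n_1\theta\sqrt{n_2}/16>4\varepsilon N$. This contradicts \eqref{eq:cons}, by the choice of $n_1$.

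So fewer than $N/100$ coordinates have error $\theta/8$ or more. By \eqref{eq:gap}, the observer finds $b_r$, for uniformly random $r$, with probability at least $0.97$.

\emph{Step 3: dividing the information.} Fix a hidden component, with report $M$. Let $Z_r$ and $Z'_r$ be its matrices in the selected and unselected instance at $r$. Write $Z=(Z_r)$ and $Z_{-r}=(Z_{r'})_{r'\ne r}$. All information below is conditioned on the seed and on $(e_r)$. The analyst's input does not depend on $(e_r)$, so flipping $e_r$ shows that
\[
I(Z_r;M\mid Z_{-r})=I(Z'_r;M\mid Z_{-r})\le I(Z'_r;M\mid Z,Z'_1,\dots,Z'_{r-1}).
\]
The inequality holds because the matrices are independent. By the chain rule, the sum over $r$ is at most $I(Z,Z';M)$. Let $s_r$ be the sum of $I(Z_r;M\mid Z_{-r})$ over the hidden components. Then $\sum_rs_r\le s$.

Now fix $r$. Condition on the seed, all selection bits, the whole of every other selected instance, and the revealed matrices of the unselected instances. The selected instance at $r$ keeps its law. The hidden matrices of the unselected instances act as independent private randomness of the analysts. So Lemma~\ref{lem:single} applies. Its information parameter has mean $s_r$, because the conditioning beyond the seed, the selection bits and $Z_{-r}$ is conditionally independent of $(Z_r,M)$. Averaging over $r$ gives
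\[
0.97\le0.55+\frac{2s}{Ndt}.
\]
Hence $s\ge Ndt/5=\Omega(B)$.
\end{proof}

\section{Conclusion}
The question behind this paper was:
\begin{center}
`How much must be recorded about each component of a QML model in order to explain the whole model?'
\end{center}
For a fixed number $L$ of components after the feature map, the answer is $\Theta(D^{2-1/L}\varepsilon^{-2}\log(1/\delta))$ bits in general, and $\Theta(D^{2-1/L}\varepsilon^{-2/L})$ bits for static models, in the ranges of Theorem~\ref{thm:main}. Interference counts attain these bounds, while fidelity scores give no guarantee. Finer decompositions cost more. For comparison, \eqref{eq:linear} shows that $O(\varepsilon^{-2}\log(1/\delta))$ runs of the assembled circuit suffice, so the factor $D^{2-1/L}$ is the price of isolating the components.

The results have some limits. The scheme assumes noiseless controlled access to the components and their inverses. When $L$ grows, the bounds on total length differ by a factor $O(L)$, and those on calls by a further factor $O(q)$. The lower bounds are asymptotic, with constants that have not been optimised. They also concern worst-case components, since a short circuit with known gates can be reported by listing those gates.

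\end{document}
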